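\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\quot}{/\!\!/}
\renewcommand{\hom}{\mathsf{Hom}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\KN}{\mathcal{K}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\St}{\mathsf{St}}

\title[Universality and Flawed Groups]{Universality for character varieties and the class of flawed groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A finitely generated group $\Gamma$ is called flawed if $\hom(\Gamma,G)\quot G$ deformation retracts to $\hom(\Gamma,K)/K$ for every complex reductive group $G$ with maximal compact subgroup $K$. To each finite connected complex we attach a finitely presented group which is flawed exactly when the complex is contractible. An equivariant form of the construction shows that flawedness does not imply the corresponding property of representation spaces, cannot be tested on general linear groups, and does not pass to free products, finite extensions or real forms. In contrast, we prove that it always passes to direct products, and that for general linear groups it does lift to representation spaces.
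\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated group, $G$ a complex reductive algebraic group, possibly disconnected, and $K\subset G$ a maximal compact subgroup. The character variety $\X_\Gamma(G):=\hom(\Gamma,G)\quot G$ contains the compact space $\X_\Gamma(K):=\hom(\Gamma,K)/K$. Following Florentino and Lawton \cite{FL3}, we call $\Gamma$ \emph{$G$-flawed} if $\X_\Gamma(K)$ is a strong deformation retract of $\X_\Gamma(G)$. It is \emph{strongly $G$-flawed} if $\hom(\Gamma,K)$ is a $K$-equivariant strong deformation retract of $\hom(\Gamma,G)$. The prefix $G$ is dropped when the property holds for all $G$.

Free groups \cite{FL1}, Abelian groups \cite{FL2}, nilpotent groups \cite{Ber} and free products of nilpotent groups \cite{FL3} are flawed, while hyperbolic surface groups are not \cite{BF}. The guiding question of \cite{FL3} is what makes a group flawed. The positive examples just listed are all strongly flawed, a property which is visibly preserved by free products. For free Abelian groups, the retraction of representation spaces is the theorem of Pettet and Souto \cite{PS}, and its relation to the retraction of character varieties is discussed in \cite[\S4.3]{FL2}.

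It is therefore natural to ask whether the two properties agree, and which operations preserve flawedness. Negative answers are hard to obtain, because an example must be shown to be flawed for all $G$ at once. Our main result supplies groups for which this can be done. Throughout, $H$ denotes the complex simple group of type $\mathsf{E}_8$.

\begin{thm}\label{main}
For every finite connected simplicial complex $X$ there is a finitely presented group $\Gamma$ such that:

$(1)$ $\X_\Gamma(H)$ is homotopy equivalent to $\X_\Gamma(K)\vee X$, relative to $\X_\Gamma(K)$;

$(2)$ $\Gamma$ is flawed if and only if $X$ is contractible.
\end{thm}

The closest earlier results are those of Kapovich and Millson \cite{KM} and of I.~Rapinchuk \cite{Ra2}, who realize arbitrary affine varieties over $\Q$, or open parts of them, inside a character variety. Like Rapinchuk, we use Chevalley groups over finitely generated rings. Such groups have connected families of representations which contain no unitary one. The new step is to attach the prescribed variety to the unitary locus, while keeping control of every $G$.

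Keeping track of symmetries of $X$, we obtain the following.

\begin{thm}\label{examples}
There is a finitely presented flawed group $\Gamma$ with these properties.

$(1)$ The inclusion $\hom(\Gamma,K)\subset\hom(\Gamma,H)$ is not a homotopy equivalence. In particular, $\Gamma$ is not strongly flawed.

$(2)$ For some finite group $\Psi$, the free product $\Gamma*\Psi$ is not $H$-flawed, although it is $\GL(n,\C)$-flawed for every $n$.

$(3)$ Some semidirect product $\Gamma\rtimes\Z_2$ is not $H$-flawed.

$(4)$ For the split real form $H(\R)$, the space of closed orbits $\X_\Gamma(H(\R))$ does not deformation retract to the character variety of a maximal compact subgroup.
\end{thm}

Finite groups are flawed, so by (2) a free product of flawed groups need not be flawed. The introduction of \cite{FL3} records that its authors knew no group which is flawed for one non-Abelian $G$ but not for another. Item (2) shows that even all general linear groups together do not suffice. Only connected $G$ are allowed in \cite{FL3}, but since $H$ is connected, both theorems also hold with that convention.

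The next theorem, valid for arbitrary groups, marks the limits of such examples.

\begin{thm}\label{positive}
Let $\Gamma$ and $\Lambda$ be finitely generated groups.

$(1)$ If $\Gamma$ is $\GL(m,\C)$-flawed for all $m\leq n$, then it is strongly $\GL(n,\C)$-flawed.

$(2)$ If $\Gamma$ and $\Lambda$ are flawed, then so is $\Gamma\times\Lambda$.
\end{thm}

The product of a finite group and a free group was treated in \cite{FL3}. We do not address the conjecture of \cite{FL2} on right angled Artin groups.

The article is organized as follows. Section 2 proves Theorem \ref{positive}. The proof of Theorem \ref{main} then has three steps. In Section 3 we attach a Steinberg group to each affine variety $W$ with $W=-W$, and describe its representations. In Section 4 we replace its part over the origin by a virtually free group. We then show that pointed self-maps of $W/\pm$ act on all character varieties of the resulting group. Section 5 deduces Theorem \ref{examples}: character varieties only see $W/\pm$, whereas $\hom(\Gamma,H)$ sees $W$. Two lemmata on Steinberg groups are proved in the Appendix.

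\section{Quotients and Flawed Groups}

We embed $G\subset\SL(n,\C)$ so that it is stable under the conjugate transpose $*$ and $K=G\cap\U(n)$. The spaces we compare are semialgebraic, and so form (equivariant) CW pairs \cite{PaSu}. Hence it is enough to show that the relevant inclusions are (equivariant) weak homotopy equivalences. We use three standard facts.

\begin{enumerate}
\item[(R)] A representation is \emph{polystable}, that is, has closed orbit, if and only if the Zariski closure of its image is reductive \cite{Ri}.
\item[(V)] For a reductive subgroup $G'\subset G$, the morphism $\X_\Gamma(G')\to\X_\Gamma(G)$ is finite \cite{Vi,Ma}.
\item[(KN)] Fix generators $\gamma_i$ of $\Gamma$. Let $\mu(\rho)$ be the projection of $\sum_i[\rho(\gamma_i),\rho(\gamma_i)^*]$ to $\mathfrak g$ with respect to the trace form, and put $\KN_\Gamma(G)=\mu^{-1}(0)$. This set meets each closed orbit in one $K$-orbit and meets no other orbit. The centralizers of its points are $*$-stable. It is a $K$-equivariant deformation retract of $\hom(\Gamma,G)$, and $\KN_\Gamma(G)/K\cong\X_\Gamma(G)$ (Kempf--Ness, Neeman; see \cite{Sch}).
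\end{enumerate}
By (KN), strongly $G$-flawed groups are $G$-flawed. We write $\mathsf F_r$ for the free group of rank $r$.

\begin{lem}\label{vfree}
If $A$ and $\Phi$ are finite, any semidirect product $\Lambda=A\rtimes(\Phi*\mathsf F_r)$ is flawed.
\end{lem}
\begin{proof}
The space $\hom(A\rtimes\Phi,G)$ is a finite union of open orbits $G/Z_G(\sigma)$ with $\sigma$ unitary, and $K/Z_K(\sigma)\subset G/Z_G(\sigma)$ is a homotopy equivalence. Over these orbits, $\hom(\Lambda,K)$ and $\hom(\Lambda,G)$ are fiber bundles. The fiber of the second over $\sigma$ is empty or a product of $r$ cosets of $Z_G(\sigma(A))$. Conjugate unitary representations are $K$-conjugate, so each coset meets $K$ in a coset of $Z_K(\sigma(A))$. Thus $\hom(\Lambda,K)\subset\hom(\Lambda,G)$ is a homotopy equivalence for every $G$.

Applying this to $Z_G(B)$ for each closed subgroup $B\subset K$, we get equivalences on all fixed point sets. The equivariant Whitehead theorem now shows that $\Lambda$ is strongly flawed.
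\end{proof}

\subsection{General linear groups}

\begin{proof}[Proof of Theorem \ref{positive}(1)]
We use induction on $n$. Put $P=\mathsf{PU}(n)$, $X=\hom(\Gamma,\GL(n,\C))$ and $A=\hom(\Gamma,\U(n))$. Let $X^s$ and $A^s$ be the sets of points with non-trivial stabilizer in $P$.

The fixed set in $X$ of a non-trivial closed subgroup of $P$ is $\prod_i\hom(\Gamma,\GL(m_i,\C))$ with all $m_i<n$, and its fixed set in $A$ is the unitary part of this product. By induction and the equivariant Whitehead theorem, $A^s\subset X^s$ is a $P$-homotopy equivalence. Hence so is $A\subset A':=A\cup X^s$. The hypothesis and (KN) then imply that $A'/P\subset X/P$ is a homotopy equivalence.

All stabilizers are connected. Van Kampen's theorem, applied cell by cell, shows that the maps from the Borel constructions, $X_{hP}\to X/P$ and $A'_{hP}\to A'/P$, are bijective on $\pi_0$ and $\pi_1$. So the same holds for $A'_{hP}\to X_{hP}$. Since $P$ acts freely on $X\setminus A'$, every local system $\mathcal L$ satisfies
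\[
H_*(X_{hP},A'_{hP};\mathcal L)\cong H_*(X/P,A'/P;\mathcal L)=0.
\]
Therefore $A'_{hP}\to X_{hP}$ is an equivalence. Taking fibers over $BP$, so is $A'\subset X$. Thus $A\subset X$ is an equivalence on the fixed set of every closed subgroup of $P$, including the trivial one, as required.
\end{proof}

\subsection{Direct products}

\begin{proof}[Proof of Theorem \ref{positive}(2)]
Let $\sigma\in\KN_\Lambda(G)$. If $\rho\in\hom(\Gamma,G)$ has values in the $*$-stable group $Z_G(\sigma)$, then $\mu(\rho)$ commutes with $\sigma$. Hence
\begin{equation}\label{knfiber}
\KN_\Gamma(G)\cap\hom(\Gamma,Z_G(\sigma))=\KN_\Gamma(Z_G(\sigma)).
\end{equation}
The commuting pairs in $\KN_\Gamma(G)\times\KN_\Lambda(G)$ lie in $\KN_{\Gamma\times\Lambda}(G)$, and they meet every closed orbit. Indeed, both members of a polystable pair $(\rho,\sigma)$ are polystable by (R), so we can conjugate $\sigma$ into $\KN_\Lambda(G)$, and then $\rho$ into \eqref{knfiber} by an element of $Z_G(\sigma)$. So $E:=\X_{\Gamma\times\Lambda}(G)$ is the space of $K$-orbits of such pairs.

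Let $E'\subset E$ be the locus where $\rho$ is unitary. By \eqref{knfiber}, the fiber of the pair $(E,E')$ under $p:E\to\X_\Lambda(G)$ is $(\X_\Gamma(Z_G(\sigma)),\X_\Gamma(Z_K(\sigma)))$. Thus $E'\subset E$ is an equivalence on each fiber.

Put $E_c=\{\|\rho\|\leq c\}\subset E$. The stabilizers $Z_K(\sigma)$ fall into finitely many conjugacy classes, and $\|\rho\|$ is a proper semialgebraic function on each fiber. So for all large $c$, the inclusion $E'\subset E_c$ is still an equivalence on every fiber. The map $p$ is proper and semialgebraic on $E'$ and on $E_c$. Hence every point of $\X_\Lambda(G)$ has arbitrarily small open neighborhoods whose preimages in both spaces deformation retract to the fibers. Being a weak equivalence can be checked on such a basis of open sets \cite[Thm.~6]{Mc}. Thus $E'\subset E_c$ is an equivalence for all large $c$, and so is $E'\subset E$.

The same argument for $E'\to\X_\Gamma(K)$, with the two groups exchanged, shows that $\X_{\Gamma\times\Lambda}(K)\subset E'$ is an equivalence.
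\end{proof}

\section{Graded Steinberg Groups}

We regard $H$ as a Chevalley group over $\Z$, with Lie algebra $\h$, root system $\Sigma$, root elements $e_\alpha(b)$ and structure constants $c_{\alpha\beta}=\pm1$. Recall that $H$ is simply connected, has trivial center, and has only inner automorphisms.

In the usual coordinates on $\R^8$, call the roots $\pm\epsilon_i\pm\epsilon_j$ \emph{even}. The remaining roots $\frac12\sum\pm\epsilon_i$, which have an even number of minus signs, are called \emph{odd}. The parity extends to a homomorphism $d:\Z\Sigma\to\Z_2$, and gives a grading $\h=\h_0\oplus\h_1$ with $\h_0$ of type $\mathsf D_8$. Let $f$ be the element of the maximal torus with $\alpha(f)=(-1)^{d(\alpha)}$. We use repeatedly that
\begin{equation}\label{split}
\text{each root is a sum $\beta+\gamma$ of roots, with $\beta$ of either prescribed parity.}
\end{equation}

For a commutative $\Z_2$-graded ring $B=B_0\oplus B_1$, let $\St(B)$ be the group with generators $x_\alpha(b)$, for $\alpha\in\Sigma$ and $b\in B_{d(\alpha)}$, and relations $x_\alpha(a)x_\alpha(b)=x_\alpha(a+b)$ and
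\begin{align}
[x_\alpha(a),x_\beta(b)]&=1&&\text{if }(\alpha,\beta)\geq0,\label{relC}\\
[x_\alpha(a),x_\beta(b)]&=x_{\alpha+\beta}(c_{\alpha\beta}ab)&&\text{if }(\alpha,\beta)=-1.\label{relM}
\end{align}
Here $[g,h]=ghg^{-1}h^{-1}$. There is a homomorphism $\St(B)\to H(B)$ sending $x_\alpha$ to $e_\alpha$.

For any homomorphism $\rho$ defined on $\St(B)$, the sets $J_\alpha=\{b:\rho(x_\alpha(b))=1\}$ satisfy $J_\alpha B_{d(\beta)}\subset J_{\alpha+\beta}$ whenever $\alpha+\beta$ is a root. Roots of equal parity are joined by chains of roots with even roots as successive differences. So $J_\alpha$ depends only on $d(\alpha)$, these sets form a graded ideal $J$, and $\rho$ factors through $\St(B/J)$.

The next two lemmata adapt classical facts to the graded setting, and are proved in the Appendix.

\begin{lem}\label{fp}
If $B$ is generated as a ring by finitely many odd elements, then $\St(B)$ is finitely presented.
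\end{lem}

\begin{lem}\label{finite}
If $B$ is finite, then $\St(B)$ is finite.
\end{lem}

From now on, $W\subset\C^s$ is an algebraic set defined over $\Q$, with $0\in W=-W$. Put $Y=W/\pm$, with base point $0$. Let $R$ be the image of $\Z[t_1,\dots,t_s]$ in $\C[W]$, graded so that the coordinates $t_j$ are odd, and put $S=\St(R)$. Evaluation at $w\in W$ gives a homomorphism $\mathrm{ev}_w:S\to H$, and $\mathrm{ev}_{-w}=f\,\mathrm{ev}_wf^{-1}$.

Evaluation at $0$ retracts $S$ onto $Q:=\St(\Z)$, where $\Z$ has no odd part. This is the ordinary Steinberg group of type $\mathsf D_8$ over $\Z$. Let $N\subset S$ be generated by the finitely many elements $x_\alpha(t_j)$ with $\alpha$ odd. The relations show that $Q$ normalizes $N$, and by \eqref{split} the two subgroups generate $S$. Therefore
\[
S=N\rtimes Q,\qquad\text{with $N$ finitely generated.}
\]

The following is a superrigidity statement. Its proof, through Zariski closures of root subgroups, follows the method of \cite{KS,Ra1}. Its last step is a special case of the theory of equivariant map algebras \cite{NSS}.

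\begin{prop}\label{rigid}
Let $\rho$ be a finite dimensional complex representation of $S$ whose image has reductive Zariski closure $L$. Then there is an $S$-equivariant isomorphism of Lie algebras $\mathrm{Lie}(L)\cong\mathfrak l_0\oplus\h^k$. Here $\mathfrak l_0$ is $0$ or $\h_0$, with trivial action of $N$, and $S$ acts on the $i$-th copy of $\h$ through $\mathrm{ev}_{w_i}$, where $w_1,\dots,w_k$ have distinct non-zero images in $Y$. In particular, $L^0$ is semisimple.
\end{prop}
\begin{proof}
Let $A_\alpha$ be the Zariski closure of $\rho(x_\alpha(R_{d(\alpha)}))$, an Abelian group. If $\alpha=\beta+\gamma$, the commutator is a bimultiplicative morphism $A_\beta\times A_\gamma\to A_\alpha$. Take $\beta$ even and put $g=\rho(x_\beta(1))$, so that $[g,\cdot]:A_\gamma\to A_\alpha$ is onto. By rigidity of tori, $A_\beta^0$ commutes with the maximal torus $T$ of $A_\gamma$. Since a power of $g$ lies in $A_\beta^0$, the connected group $[g,T]$ has finite exponent, and so is trivial. Thus $A_\alpha$ contains no torus. We write $A_\alpha=F_\alpha\times U_\alpha$, with $F_\alpha$ finite and $U_\alpha$ a vector group, and accordingly
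\[
\rho(x_\alpha(b))=\varphi_\alpha(b)\exp\lambda_\alpha(b).
\]

A torsion group and a divisible group pair trivially, so $F_\alpha$ commutes with $U_\beta$ for $\beta\neq-\alpha$. It follows that the $\varphi_\alpha$ and the $\exp\lambda_\alpha$ separately satisfy the relations of $S$. By \eqref{split}, $F_\alpha$ then commutes with $U_{-\alpha}$ as well. The homomorphism defined by the $\varphi_\alpha$ factors through the Steinberg group of a finite ring, so has finite image by Lemma \ref{finite}. Hence $\mathfrak l=\mathrm{Lie}(L)$ is generated by the $\lambda_\alpha(b)$. Extended linearly to $\C[W]_{d(\alpha)}$, these satisfy the Lie algebra forms of \eqref{relC} and \eqref{relM}. So $\mathfrak l$ is perfect, and therefore semisimple.

Let $\mathfrak{s}$ be the Lie algebra defined by these generators and relations, with generating subspaces $\mathfrak s_\alpha$. It maps onto
\[
\h[W]:=(\h_0\otimes\C[W]_0)\oplus(\h_1\otimes\C[W]_1).
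\]
We have $[[\mathfrak s_\alpha,\mathfrak s_{-\alpha}],\mathfrak s_\beta]\subset\mathfrak s_\beta$. For $\beta\neq\pm\alpha$ this is the Jacobi identity, and the remaining case follows by \eqref{split}. Thus $\mathfrak s=\sum\mathfrak s_\alpha+\sum[\mathfrak s_\alpha,\mathfrak s_{-\alpha}]$. Each $\mathfrak s_\alpha$ injects into $\h[W]$, so the kernel is an ideal concentrated in degree $0$ for the grading by $\Z\Sigma$, and hence is central. Consequently $\mathfrak l$ is a quotient of $\h[W]$.

As for groups, the kernels of the $\lambda_\alpha$ form a graded ideal $J\subset\C[W]$, which has finite codimension. The elements of $\h[W]$ with coefficients in $J$ die in $\mathfrak l$. Those with coefficients in $\sqrt J$ map to a nilpotent ideal, so they die too. Thus $\mathfrak l$ is a quotient of the algebra obtained by restricting $\h[W]$ to a finite symmetric subset of $W$. That algebra is a product, with one factor $\h$ for each pair $\pm w\neq0$, and a factor $\h_0$ if the subset contains $0$. Since $x_\alpha(b)$ acts on $\mathfrak l$ by $\exp\mathrm{ad}\,\lambda_\alpha(b)$, the result follows.
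\end{proof}

\begin{lem}\label{dense}
If $w_1,\dots,w_k$ have distinct non-zero images in $Y$, the image of $N$ under $(\mathrm{ev}_{w_1},\dots,\mathrm{ev}_{w_k})$ is Zariski dense in $H^k$. In particular, these evaluations are pairwise non-conjugate.
\end{lem}
\begin{proof}
Odd polynomials take arbitrary values at $w_1,\dots,w_k$. So the closure contains $e_\alpha(\C)^k$ for each odd $\alpha$, and these groups generate $H^k$.
\end{proof}

\section{Deformation Retraction for the Groups $\Gamma_W$}

The group $Q$ is an extension of the split arithmetic group $\mathsf{Spin}(16,\Z)$ by a finite central subgroup \cite{Behr}, so it is of type $F_\infty$ by \cite{BS}. Let $\Phi\subset Q$ be generated by the elements $x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$ with $\alpha$ even. It lies over the Tits group of $\mathsf D_8$, and so is finite. Extend its inclusion to a surjection $\Delta:=\Phi*\mathsf F_r\to Q$, and define
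\[
\Gamma=\Gamma_W:=S\times_Q\Delta=N\rtimes\Delta.
\]
The use of fiber products to control representations goes back to Platonov--Tavgen and Bass--Lubotzky (see \cite{BL}).

By the asymmetric 1-2-3 theorem \cite[Thm.~B]{BHMS}, the fiber product of two surjections from finitely presented groups onto a group of type $F_3$ is finitely presented, provided one kernel is finitely generated. With Lemma \ref{fp}, this shows that \emph{$\Gamma$ is finitely presented}.

Write $\rho_w:\Gamma\to H$ for the composite of $\Gamma\to S$ with $\mathrm{ev}_w$. Its image is dense for $w\neq0$. The representation $\rho_0$ kills $N$, and the closure of its image is semisimple of type $\mathsf D_8$.

\subsection{Polystable representations}

Call a representation $\nu$ of $\Gamma$ \emph{basic} if it is polystable and $\nu(N)$ is finite. A \emph{datum} for $G$ consists of an injective algebraic homomorphism $\phi:H^k\to G$, where $k\geq0$, a basic representation $\nu$ into the reductive group $G_\phi:=Z_G(\phi(H^k))$, and points $y_1,\dots,y_k\in Y$. Choosing lifts $w_i\in W$, we obtain a representation
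\begin{equation}\label{standard}
\rho=\nu\cdot\phi(\rho_{w_1},\dots,\rho_{w_k}),
\end{equation}
whose conjugacy class does not depend on the lifts. It is polystable by (R), since an algebraic subgroup of $G_\phi\times H^k$ with reductive projections is reductive. A datum is \emph{reduced} if the $y_i$ are distinct and non-zero.

\begin{prop}\label{structure}
Every point of $\X_\Gamma(G)$ comes from a reduced datum, which is unique up to conjugation by $G$ and reordering. Every unitary representation is basic.
\end{prop}
\begin{proof}
Let $\rho$ be polystable, and let $M\subset L$ be the Zariski closures of $\rho(N)\subset\rho(\Gamma)$. Both are reductive, as $M$ is normal in $L$.

We first show that $M^0$ is semisimple. Put $N'=N\cap\rho^{-1}(L^0)$, and let $Q'$ be the image in $Q$ of $\Delta\cap\rho^{-1}(L^0)$. If $M^0$ is not semisimple, the homomorphism from $N'$ to the torus $L^0/[L^0,L^0]$ has infinite image. It is $Q'$-invariant, so it extends to the finite index subgroup $N'\rtimes Q'$ of $S$. Inducing, we get a representation of $S$ whose Zariski closure has a non-trivial torus as identity component. This contradicts Proposition \ref{rigid}.

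The kernel of $\Gamma\to S$ centralizes $N$, so $S$ acts on $\mathfrak m=\mathrm{Lie}(M)$. The closure of its image in $\mathrm{Aut}(\mathfrak m)$ has Lie algebra $\mathfrak m$, and Proposition \ref{rigid} applies. The summand $\mathfrak l_0$ vanishes, because $\rho(N)$ is dense in $M$. We obtain an isomorphism $\phi:H^k\to M^0$ under which $\Gamma$ acts by conjugation through $(\rho_{w_1},\dots,\rho_{w_k})$. Hence $L=M^0\times Z_L(M^0)$, and \eqref{standard} holds with $\nu$ the second component of $\rho$. This $\nu$ is basic, since $\nu(N)$ lies in the finite group $Z_M(M^0)$.

Conversely, for any reduced datum giving $\rho$ we have $\phi(H^k)=M^0$, by Lemma \ref{dense}. So $\phi$ is determined up to inner automorphisms and permutations of the factors. Then $\nu$ is determined, and so are the $y_i$, again by Lemma \ref{dense}.

Finally, for $w\neq0$ the image of $\rho_w$ contains a non-trivial unipotent element. So $k=0$ whenever $\rho$ is unitary.
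\end{proof}

\subsection{The action of self-maps of $Y$}

Let $\X^b_\Gamma(G)\subset\X_\Gamma(G)$ be the set of basic classes.

\begin{thm}\label{action}
For every reductive $G$, the set $\X^b_\Gamma(G)$ is closed and strongly deformation retracts to $\X_\Gamma(K)$. If $Y$ is contractible, then $\X_\Gamma(G)$ strongly deformation retracts to $\X^b_\Gamma(G)$.
\end{thm}
\begin{proof}
For odd $\alpha$, the adjoint trace of $\rho_w(x_\alpha(t_j)x_{-\alpha}(t_j))$ is a non-constant polynomial in $t_j(w)$. So $w\mapsto[\rho_w]$ defines a finite morphism $Y\to\X_\Gamma(H)$.

Fix $\phi:H^k\to G$ and a finite index subgroup $N_1\subset N$ which is normal in $\Gamma$. The product map $H^k\times G_\phi\to G$ is injective, so by (V), formula \eqref{standard} defines a finite morphism
\begin{equation}\label{chart}
Y^k\times\X_{\Gamma/N_1}(G_\phi)\longrightarrow\X_\Gamma(G).
\end{equation}
Up to conjugacy there are countably many of these morphisms. Their images are closed subvarieties which cover $\X_\Gamma(G)$, by Proposition \ref{structure}. Since $\C$ is uncountable, finitely many of them already cover.

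Let $h:Y\to Y$ be continuous with $h(0)=0$. It acts on data by replacing each $y_i$ with $h(y_i)$. We claim that this induces a map $h_*$ on $\X_\Gamma(G)$. Any datum can be made reduced by two kinds of moves, which do not change the associated point:
\begin{enumerate}
\item[(a)] if $y_i=y_j$, replace the corresponding two factors of $H^k$ by their diagonal;
\item[(b)] if $y_i=0$, delete the $i$-th factor $\phi_i$ of $\phi$, and replace $\nu$ by $\nu\cdot\phi_i(\rho_0)$.
\end{enumerate}
Each move remains available after applying $h$, and commutes with $h$. The claim now follows from the uniqueness in Proposition \ref{structure}.

On the source of \eqref{chart}, $h_*$ lifts to $h^k\times\mathrm{id}$. A finite covering family of these morphisms gives a proper surjection onto $\X_\Gamma(G)$, and proper surjections are quotient maps. Therefore $h_*$ is continuous, and a pointed homotopy $h_t$ induces a homotopy $(h_t)_*$.

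Every $h_*$ fixes $\X^b_\Gamma(G)$ pointwise, and the constant map induces a retraction onto this set. If $Y$ is contractible, it contracts relative to $0$, being a CW complex. This proves the second assertion.

Applying the constant map to our finite covering family also shows that a single $N_1$ is killed by all basic representations into $G$. So $\X^b_\Gamma(G)=\X_{\Gamma/N_1}(G)$, which is closed, and $\X_\Gamma(K)=\X_{\Gamma/N_1}(K)$. As $\Gamma/N_1=(N/N_1)\rtimes(\Phi*\mathsf F_r)$, Lemma \ref{vfree} finishes the proof.
\end{proof}

\begin{cor}\label{wedge}
We have $\X_\Gamma(H)=\X^b_\Gamma(H)\vee Y$, glued at $[\rho_0]$. The group $\Gamma_W$ is flawed if and only if $Y$ is contractible.
\end{cor}
\begin{proof}
For $G=H$, a datum with $k>0$ has $k=1$, with $\phi$ inner and $\nu$ trivial. So the finite morphism $Y\to\X_\Gamma(H)$ is a homeomorphism onto a closed subset which contains all non-basic classes and meets $\X^b_\Gamma(H)$ only in $[\rho_0]$. Collapsing $\X^b_\Gamma(H)$ gives a retraction
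\begin{equation}\label{collapse}
q:\X_\Gamma(H)\to Y,\qquad q(\X_\Gamma(K))=\{0\}.
\end{equation}
If $\Gamma$ is $H$-flawed, then $q$ is null-homotopic, so $Y$ is contractible. The converse is Theorem \ref{action}.
\end{proof}

\subsection{Proof of the Main Theorem}

It remains to realize complexes by varieties. We include an extra involution for use in Section 5, and write $\tau$ for complex conjugation on $W$ and $Y$.

\begin{lem}\label{realize}
Let $X$ be a finite simplicial complex with commuting simplicial automorphisms $\iota,\theta$ such that $\iota^2=\theta^2=1$. Assume that the only point fixed by $\iota$ is a vertex $v_0$. Then there are a set $W\subset\C^s$ as in Section 3, a permutation $\theta$ of the coordinates with $\theta^2=1$ which preserves $W$, and a homotopy equivalence $W\simeq X$ of $\Z_2^3$-spaces under which $-1,\theta,\tau$ correspond to $\iota,\theta,\theta$.
\end{lem}
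\begin{proof}
Let $V$ be the set of complex vectors $(z_v)$, indexed by the vertices, which have sum $1$ and are supported on a simplex. Replacing each $z_v$ by $\max(\mathrm{Re}\,z_v,0)$ and rescaling retracts $V$ onto $X$. The straight line homotopy to this retraction stays in $V$, and commutes with $\iota$, $\theta$ and $z\mapsto\bar z$. The only point of $V$ fixed by $\iota$ is $v_0$. Give $V$ the $\Q$-structure, twisted over $\Q(\sqrt{-1})$, whose complex conjugation is $z\mapsto\theta\bar z$. Both $\iota$ and $\theta$ are defined over $\Q$ for this structure.

Grade $\Q[V]$ by $\iota$. Choose algebra generators consisting of odd functions $o_j$ and even functions $u_l$, all vanishing at $v_0$. The $o_j$ have no other common zero. By the Nullstellensatz, a power of each $u_l$ is a sum of products of two odd functions. Take a finite $\theta$-stable set of odd functions containing these factors, the $o_j$, and the $u_lo_j$. It defines a finite injective morphism $V\to\C^s$, whose image is the required $W$.
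\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{realize} to $X\vee X$, with $\iota$ exchanging the two copies and $\theta$ trivial. Then $Y\simeq X$. Theorem \ref{action} and Corollary \ref{wedge} give both statements for $\Gamma_W$.
\end{proof}

\section{Applications to Free Products, Extensions and Real Forms}

We first show that the representation space remembers $W$, and not only $Y$.

\begin{prop}\label{hom}
If $\hom(\Gamma_W,K)\subset\hom(\Gamma_W,H)$ is a homotopy equivalence, then $W$ is contractible.
\end{prop}
\begin{proof}
All the $\rho_w$ have the same restriction $j$ to $\Phi$. We may take $K\supset j(\Phi)$. The centralizer $Z=Z_H(j)$ is finite, and hence contained in $K$, because $\Phi$ has no invariants in $\h$. Indeed, $\Phi$ acts on the Cartan subalgebra as the Weyl group of $\mathsf D_8$. Also, for each root $\beta$ there is an even $\alpha$ with $(\alpha,\beta)=1$, and then $\alpha^\vee(-1)\in j(\Phi)$ acts by $-1$ on the root space of $\beta$.

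Let $\mathcal H\subset\hom(\Gamma,H)$ be the set of extensions of $j$, and $\mathcal H_K$ its unitary part. The representations whose restriction to $\Phi$ is conjugate to $j$ form an open and closed subset $H\times_Z\mathcal H$, with unitary part $K\times_Z\mathcal H_K$. These are fiber bundles over $H/Z\simeq K/Z$. So the hypothesis implies that $\mathcal H_K\subset\mathcal H$ is a homotopy equivalence.

A finite subgroup of a proper parabolic subgroup centralizes a non-trivial torus. Thus no member of $\mathcal H$ has image in a proper parabolic subgroup, and all are polystable. The map $w\mapsto\rho_w$ embeds $W$ as a closed subset of $\mathcal H$. By Corollary \ref{wedge},
\[
\mathcal H=\mathcal B\cup\bigcup_{z\in Z}z\cdot W,
\]
where $\mathcal B\supset\mathcal H_K$ is the closed set of basic members, and $\mathcal B\cap W=\{\rho_0\}$.

We have $f\cdot W=W$. If $z\rho_wz^{-1}=\rho_{w'}$ with $w'\neq0$, then $w'=\pm w$ and $z\in\{1,f\}$, by Lemma \ref{dense}. So each of the other translates meets $W$ at most in $\rho_0$. Sending the complement of $W$ to $\rho_0$ therefore defines a continuous retraction $\mathcal H\to W$. It is constant on $\mathcal H_K$, hence null-homotopic.
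\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Let $X_1$ be the presentation complex of $\langle a,b\mid a^2b^{-1},\,b^2a^{-1}\rangle\cong\Z_3$. The involution $\iota$ exchanging $a$ and $b$ fixes only the base point. Its quotient is the presentation complex of $\langle a\mid a^2a^{-1}\rangle$, which is contractible.

Next we use the example in \cite[\S4.3]{FL2}, for which Goodwillie is thanked there. Let $A$ be a finite complex which is acyclic but not contractible. Its suspension $X_2$ is contractible, and the involution $\theta$ exchanging the two cones has fixed set $A$. Choose a base point in $A$, and put
\[
X=X_1\vee X_2\vee X_2.
\]
Extend $\iota$ by exchanging the copies of $X_2$. Let $\theta$ act on both copies, and trivially on $X_1$. Triangulate equivariantly, take $W$ from Lemma \ref{realize}, and put $\Gamma=\Gamma_W$.

Then $Y\simeq(X_1/\iota)\vee X_2$ is contractible, so $\Gamma$ is flawed. On the other hand, $\pi_1(W)\cong\Z_3$. Moreover, both maps of fixed point sets
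\begin{equation}\label{fixed}
W^\theta\to Y^\theta,\qquad W^\tau\to Y^\tau
\end{equation}
are equivalent to $X_1\vee A\vee A\to(X_1/\iota)\vee A$, which is not null-homotopic.

(1) This follows from Proposition \ref{hom}.

(2) Let $T$ be the maximal torus of $H$, and choose $m$ such that the $m$-torsion subgroup $T[m]$ has centralizer $T$. The finite group $\Psi$ generated by $T[m]$ and the Tits group of $H$ has trivial centralizer. We may assume $\Psi\subset K$. Consider the open and closed subset of $\X_{\Gamma*\Psi}(H)$ where the restriction to $\Psi$ is conjugate to the inclusion. It is isomorphic to $\hom(\Gamma,H)$, with unitary part $\hom(\Gamma,K)$. By (1), $\Gamma*\Psi$ is not $H$-flawed.

By Theorem \ref{positive}(1), both $\Gamma$ and $\Psi$ are strongly $\GL(n,\C)$-flawed for all $n$. So is $\Gamma*\Psi$, since its representation space is the product of theirs.

(3) The involution $\theta$ acts on $R$, hence on $S$ fixing $Q$, and hence on $\Gamma$ fixing $\Delta$. We have $\rho_w\circ\theta=\rho_{\theta w}$, and $\theta$ preserves basic representations, so the map $q$ of \eqref{collapse} is $\theta$-equivariant. Put $\tilde\Gamma=\Gamma\rtimes\langle\theta\rangle$. For $w\in W^\theta$, extend $\rho_w$ to $\tilde\Gamma$ by $\theta\mapsto1$. The first map in \eqref{fixed} then factors as
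\[
W^\theta\longrightarrow\X_{\tilde\Gamma}(H)\longrightarrow Y^\theta,
\]
where the second arrow is restriction to $\Gamma$ followed by $q$. This arrow is constant on $\X_{\tilde\Gamma}(K)$, so it would be null-homotopic if $\tilde\Gamma$ were $H$-flawed.

(4) In the same way, $q$ commutes with complex conjugation. For real $w$, the polystable representation $\rho_w$ has values in $H(\R)$ and has closed $H(\R)$-orbit. So the second map in \eqref{fixed} factors as
\[
W^\tau\longrightarrow\X_\Gamma(H(\R))\longrightarrow Y^\tau.
\]
The second arrow is constant on representations with relatively compact image, and we conclude as in (3).
\end{proof}

\appendix

\section{Proofs of Lemmata \ref{fp} and \ref{finite}}

\subsection{Proof of Lemma \ref{fp}}

The argument is an induction on degree, modeled on that of Krsti\'c and McCool \cite{KMc} for linear Steinberg groups. For a root $\alpha$, let $\Omega(\alpha)$ be the set of odd roots $\beta$ with $(\alpha,\beta)=1$. Make it a graph by joining roots with inner product $1$.

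\begin{lem}\label{roots}
The graph $\Omega(\alpha)$ is connected. If $\delta$ is a root with $(\alpha,\delta)\geq0$, then some $\beta\in\Omega(\alpha)$ has $(\beta,\delta)=\min\{1,(\alpha,\delta)\}$.
\end{lem}
\begin{proof}
For $\delta=\alpha$ any $\beta$ works, so assume $\delta\neq\alpha$. The Weyl group of $\mathsf D_8$ reduces us to two cases.

If $\alpha=\frac12\sum\epsilon_i$, then $\Omega(\alpha)$ consists of the roots $\alpha-\epsilon_i-\epsilon_j$, two being adjacent when they share an index. This graph is connected. Choose $i\neq j$ with $\delta_i+\delta_j=0$.

If $\alpha=\epsilon_1+\epsilon_2$, then $\Omega(\alpha)$ consists of the odd roots whose first two signs are positive, two being adjacent when they differ in two signs. This graph is also connected. For even $\delta$, one has only to prescribe at most two of the last six signs of $\beta$. For odd $\delta$, make its first two signs positive, and change two or three of the others according as $(\alpha,\delta)$ is $1$ or $0$.
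\end{proof}

Write $B=\Z[t_1,\dots,t_s]/J$ with all $t_j$ odd. The ideal $J$ has finitely many homogeneous generators. By the discussion of the sets $J_\alpha$ in Section 3, one relation for each generator suffices to pass from $\St(\Z[t_1,\dots,t_s])$ to $\St(B)$. So we may assume $J=0$.

Let $S_k$ be the finitely presented group with generators $x_\alpha(u)$, for monomials $u$ of degree $|u|\leq k$ and parity $d(\alpha)$. Its relations are all instances of \eqref{relC} among these generators, and the relations $[x_\alpha(u),x_\beta(v)]=x_{\alpha+\beta}(uv)^{c_{\alpha\beta}}$ for $(\alpha,\beta)=-1$ and $|uv|\leq k$. Then $\St(B)=\varinjlim S_k$. We show that $S_k\to S_{k+1}$ is an isomorphism for $k\geq2$.

We use the following identity. If $p=[a,b]$, $p'=[b,c]$ and $[a,c]=[p,p']=[p',c]=1$, then
\begin{equation}\label{assoc}
[p,c]=[a,p'].
\end{equation}
Indeed, $ap'a^{-1}=[pb,c]=p'[p,c]$, and $p'$ commutes with $[p,c]$.

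Fix $\alpha$ and a monomial $u$ of degree $k+1$ and parity $d(\alpha)$. Given a root $\beta$ with $(\alpha,\beta)=1$, and a divisor $v\neq1,u$ of $u$ of parity $d(\beta)$, put
\[
y(\beta,v)=[x_\beta(v),x_{\alpha-\beta}(u/v)]^{c_{\beta,\alpha-\beta}}\in S_k.
\]
We claim that
\begin{equation}\label{move}
y(\beta,v)=y(\beta',v')\qquad\text{if }(\beta,\beta')=1\text{ and }v'\mid v.
\end{equation}
Apply \eqref{assoc} to $a=x_{\beta'}(v')$, $b=x_{\beta-\beta'}(v/v')$ and $c=x_{\alpha-\beta}(u/v)$. Here $p=x_\beta(v)^{\pm1}$ and $p'=x_{\alpha-\beta'}(u/v')^{\pm1}$, and the hypotheses are instances of \eqref{relC}. Also $p$ commutes with $a$, so the element \eqref{assoc} commutes with $p$ and $p'$. This gives $y(\beta,v)=y(\beta',v')^{\pm1}$. Both elements map to $e_\alpha(u)\in H(B)$, which has infinite order, so the sign is positive.

For a variable $t$ dividing $u$, \eqref{move} and Lemma \ref{roots} show that $y(\beta,t)$ has one value $y_t$ for all $\beta\in\Omega(\alpha)$. They also show that $y(\beta,v)=y_t$ whenever $t\mid v$. Taking $v=tt'$ and $\beta$ even, we get $y_t=y_{t'}$. We define $x_\alpha(u)\in S_k$ to be this common value.

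It remains to check the relations of $S_{k+1}$. Suppose $(\alpha,\delta)\geq0$, and take $\beta$ as in Lemma \ref{roots}. Both $\beta$ and $\alpha-\beta$ have non-negative inner product with $\delta$. So $x_\alpha(u)=y(\beta,t)$ commutes with $x_\delta(u')$ for $|u'|\leq k$. Using this, the same argument applies for $|u'|=k+1$. Thus \eqref{relC} holds.

The relations \eqref{relM} of degree $k+1$ hold by definition, except when one monomial is $1$. But now that \eqref{relC} is known, the proof of \eqref{move} also applies to $v=u$ and $v'=t$, with $\beta'\in\Omega(\alpha)$ given by Lemma \ref{roots}. This covers the remaining case. \qed

\subsection{Proof of Lemma \ref{finite}}

We use induction on $|B|$. Suppose first that $B$ has a non-zero graded ideal $I$ with $I^2=0$. The kernel $D$ of $\St(B)\to\St(B/I)$ has finite index, so it is finitely generated. It is also generated by torsion elements, namely the conjugates of the groups $X_\beta(I):=x_\beta(I_{d(\beta)})$. It therefore suffices to show that $D$ is nilpotent.

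Put $G_\alpha=\langle X_\alpha(B),X_{-\alpha}(B)\rangle$. For $\beta\neq\pm\alpha$, let $U_{\alpha,\beta}$ be the product of the groups $X_\gamma(B)$ over the one or two roots $\gamma\in\beta+\Z\alpha$. This group is normalized by $G_\alpha$ and injects into $H(B)$. Hence an element of $G_\alpha$ with trivial image in $H(B)$ commutes with $X_\beta(B)$ for all $\beta\neq\pm\alpha$. By \eqref{split}, it is central.

Let $D_\alpha$ be the kernel of $G_\alpha\to H(B/I)$, and let $D'$ be generated by all the $D_\alpha$. For $\beta\neq\pm\alpha$, the commutators $[X_\beta(B),D_\alpha]$ lie in $U_{\alpha,\beta}$ and are trivial modulo $I$, so they lie in $D'$. Thus $D'$ is normal and contains $D$.

The kernel of $H(B)\to H(B/I)$ is Abelian, so $[X_\beta(I),D_\alpha]$ has trivial image in $H(B)$. It is therefore trivial if $\beta\neq\pm\alpha$, and central otherwise. So modulo the center of $\St(B)$, each $X_\beta(I)$ centralizes $D'$, and so do its conjugates. Hence $D$ is nilpotent.

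If there is no such $I$, then $B$ has no non-zero homogeneous nilpotent element, and $B_0$ is a product of fields. For a product $B=B'\times B''$ of graded rings, the images of $\St(B')$ and $\St(B'')$ generate $\St(B)$ and commute; for opposite roots this uses \eqref{split}. So we may assume that $B_0$ is a field.

If $B_1=0$, then $\St(B)$ is the Steinberg group of type $\mathsf D_8$ over $B_0$. Otherwise $B_1=B_0u$ for a unit $u$. Lift $d$ to a homomorphism $\tilde d:\Z\Sigma\to\Z$. The elements $x_\alpha(au^{\tilde d(\alpha)})$, with $a\in B_0$, generate $\St(B)$ and satisfy the Steinberg relations of type $\mathsf E_8$ over $B_0$. Over a finite field, both of these Steinberg groups coincide with the finite simply connected Chevalley groups \cite[\S6, Thm.~9]{St}. \qed

\end{document}
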